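\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Asymptotic stability of planar kinks]{Asymptotic stability of planar kinks for the two-dimensional modified Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that planar kinks of the defocusing modified Zakharov-Kuznetsov equation are orbitally and asymptotically stable under all small $H^1(\R^2)$ perturbations. The result holds for a class of double-well nonlinearities, and for every kink whose normal makes an angle less than $\pi/3$ with the distinguished direction. For localized perturbations we show that the front returns to its original position, and that its displacement is asymptotic to a multiple of the heat kernel, although the flow is Hamiltonian and reversible.
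\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classical model}
The Zakharov-Kuznetsov (ZK) equation \cite{ZK},
\begin{equation}\label{zk}
\partial_tv+\partial_{x_1}\big(\Delta v+\tfrac12v^2\big)=0,\qquad (x_1,x_2)\in\R^2,
\end{equation}
describes long ion-acoustic waves in a plasma magnetized along the $x_1$ axis. Palacios \cite{Pa} proved that it is globally well-posed for $H^1$ perturbations of a bounded background, and named the study of kinks as a main motivation. His bound on the perturbation grows exponentially in time. It leaves open the question for which such a theory is built: does a perturbed kink remain a kink?

To pose this question one must keep one more term of the nonlinearity. The profile of a planar traveling wave of \eqref{zk}, with normal not orthogonal to the $x_1$ axis, solves Newton's equation with a cubic potential. Such a potential never has two critical points at the same level, so there is no heteroclinic orbit. Kinks appear in the Gardner-ZK equation, where $\frac12v^2$ is replaced by $\frac12v^2-\beta v^3$ with $\beta>0$. After a shift of $v$, a scaling and a change of frame, this is the defocusing modified ZK equation
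\begin{equation}\label{mzk}
\partial_tv+\partial_{x_1}\big(\Delta v+2v-2v^3\big)=0,
\end{equation}
with stationary kinks $\tanh(x_1\cos\alpha+x_2\sin\alpha)$.

\subsection{Model in the background of a kink}
We consider more generally $\partial_tv+\partial_{x_1}(\Delta v-W'(v))=0$.

\medskip
\noindent\textbf{Hypotheses on the nonlinearity:} $W=\frac12g^2$, where $g$ is an even real polynomial with
\[
g(\pm1)=0,\qquad g>0\ \text{ and }\ g''\le0\ \text{ on }(-1,1).
\]
We put $m=-g'(1)>0$ and $n=\deg W'$. The kink $\Psi$ is the odd function defined by $\Psi'=g(\Psi)$, $\Psi(0)=0$. Equation \eqref{mzk} is the case $g=1-v^2$, $m=2$, $\Psi=\tanh$.

\medskip
Given $|\alpha|<\pi/2$, set $x=x_1\cos\alpha+x_2\sin\alpha$, $y=x_1\sin\alpha-x_2\cos\alpha$ and $\tau=\tan\alpha$, and multiply time by $\cos\alpha$. The kink becomes $\Psi(x)$, and the equation becomes
\begin{equation}\label{eq}
v_t=\D\mu,\qquad \D:=\partial_x+\tau\partial_y,\qquad \mu:=-\Delta v+W'(v).
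\end{equation}
\emph{We assume throughout that $|\alpha|<\pi/3$, that is, $\tau^2<3$.} The energy in excess of the kink is
\[
\cE(v)=\int_{\R^2}e,\qquad e:=\tfrac12(q^2+p^2),\qquad q:=v_x-g(v),\qquad p:=v_y .
\]

\subsection{Main results}
The first theorem provides the flow. The space $Z_T\subset C([0,T],H^1(\R^2))$ is defined in Section \ref{s:gwp}.

\begin{thm}[Global well-posedness]\label{T1}
For every $u_0\in H^1(\R^2)$, equation \eqref{eq} has a unique solution $v=\Psi+u$ with $u(0)=u_0$ and $u\in Z_T$ for all $T>0$. It depends continuously on $u_0$ and conserves $\cE$. If $u_0\in H^\infty$, then $u\in C([0,\infty),H^\infty)$.
\end{thm}

The following theorem is our main result.

\begin{thm}[Orbital and asymptotic stability]\label{T2}
Let $0<\sigma<m^2$. There are $\eps_0,C>0$, depending only on $g,\tau,\sigma$, with the following property. Suppose that
\[
v(0,x,y)=\Psi(x-\gamma_0(y))+w_0(x,y),\qquad \gamma_0\in H^1(\R),\qquad \eps:=\|\gamma_0'\|_{L^2}+\|w_0\|_{H^1}\le\eps_0 .
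\]
Then there is $\gamma\in C^1([0,\infty),H^\infty(\R))$ such that
\begin{equation}\label{orb}
\sup_{t\ge0}\Big(\|v(t)-\Psi(x-\gamma(t,y))\|_{H^1(\R^2)}+\|\gamma_y(t)\|_{L^2}\Big)+\|\gamma_t\|_{L^2_{t,y}}+\|\gamma_{yy}\|_{L^2_{t,y}}\le C\eps .
\end{equation}
Moreover, as $t\to+\infty$,
\begin{gather}
\|v(t)-\Psi(x-\gamma(t,y))\|_{H^1(\{x>-\sigma t\})}\to0,\label{as1}\\
\|\gamma_y(t)\|_{L^2\cap L^\infty}+\|\gamma_t(t)\|_{L^2\cap L^\infty}+t^{-1/4}\|\gamma(t)\|_{L^\infty}\to0.\label{as2}
\end{gather}
\end{thm}

\begin{rem}
No weight, symmetry, mean condition or extra regularity is required. The displacement $\gamma_0$ may be arbitrarily large. Conservation of $\cE$ rules out convergence on the whole plane unless $\cE=0$, and $m^2$ is the speed at which the longest linear waves leave the front.
\end{rem}

For localized data we find the leading term of the motion of the front. Let
\[
\nu=\frac12\int_{-1}^1g(s)\,ds,\qquad G_t(y)=(4\pi\nu t)^{-1/2}e^{-y^2/(4\nu t)} .
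\]
For \eqref{mzk}, $\nu=2/3$.

\begin{thm}[Diffusion of the front]\label{T3}
There is $a=a(g,\tau,\sigma)>0$ such that, after decreasing $\eps_0$, the following holds. In Theorem \ref{T2}, suppose that $\gamma_0=0$, $w_0\in L^1(\R^2)$ and $\eps_*:=\|e^{ax/2}w_0\|_{H^1}<\infty$. Then, as $t\to+\infty$,
\[
\big\|e^{ax/2}\big(v(t)-\Psi(x-\gamma(t,y))\big)\big\|_{H^1(\R^2)}+\|\gamma(t)-MG_t\|_{L^\infty(\R)}=o(t^{-1/2}),
\]
where the constant $M$ satisfies
\[
M=-\frac12\int_{\R^2}(1+\Psi)w_0+O\big(\eps(\eps+\eps_*)\big).
\]
\end{thm}

\begin{rem}
Small multiples of a test function $\varphi$ with $\int(1+\Psi)\varphi\ne0$ give $M\neq0$, so the rate $t^{-1/2}$ is attained. We make no claim about large perturbations or about $|\alpha|\ge\pi/3$. At the angle $\pi/3$ the normal component of the linear group velocity loses its ellipticity, see \eqref{vel}.
\end{rem}

The proof has two main ingredients. The first is an exact formula, \eqref{sos} below, for the quadratic part of the energy flux across the kink. It is a sum of squares precisely when $\tau^2\le3$. This replaces all spectral information on the linearized flow, and it shows that a curved front radiates energy at a rate controlling $\|\gamma_{yy}\|_{L^2}^2$.

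The second ingredient concerns the slope $\gamma_y$. Tilted kinks are also stationary, so the flux cannot control the slope. The natural error terms, such as $\int\gamma_y^4\,dy$, need not be integrable in time even for the heat equation with data of finite energy. We therefore expand around the profile $\Psi\big((x-\gamma)/\sqrt{1+\gamma_y^2}\big)$ and let the weight follow the front. The dangerous terms then combine into a time derivative, see \eqref{cancel}.

\subsection{Previous results}
In one dimension, Merle and Vega \cite{MV} proved asymptotic stability of the mKdV kink. See Mu\~noz \cite{Mu} for multi-kinks, and Buckmaster and Koch \cite{BK} for $L^2$ perturbations. Mizumachi and Tzvetkov \cite{MT} treated the kink of the modified KP-II equation on $\R\times\mathbb T$.

For \eqref{zk}, localized solitons are asymptotically stable \cite{CMPS}. Line solitons are transversally unstable on $\R^2$ \cite{RT}, and their stability on sufficiently thin cylinders is due to Yamazaki \cite{Ya}. Planar shocks of the viscous ZK-Burgers equation were studied recently in \cite{CRS}. The closest results on the whole plane are those of Mizumachi \cite{Mi1,Mi2} on KP-II line solitons, under localization or mean conditions on the perturbation. There too the modulation of the crest is diffusive. See also Cuccagna \cite{Cu} for the $\phi^4$ kink in three dimensions, and Kapitula \cite{Kap} for parabolic fronts. To our knowledge, no nonlinear stability theorem was known for a kink of an inviscid ZK-type equation on $\R^2$.

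Several of our tools are borrowed. The density $e$ is Bogomolny's \cite{Bo}, and for \eqref{mzk} the function $q$ is the Miura transform. Monotonicity of weighted conserved quantities goes back to Kato \cite{Kat} and to Martel and Merle (see \cite{MM}). The angle $\pi/3$ appears in this connection in \cite{CMPS}. Factorization of the linearized operator is central in \cite{KMMV}, and band-limited modulation parameters are used in \cite{Mi1}. We define the shift by a differential equation, as in \cite{KV}. Our correction of the energy is reminiscent of the tilted relative energies of \cite{FLS}. The Cauchy theory follows \cite{KPV,Fa}.

\subsection{Organization of this paper}
Section \ref{s:pre} contains notation and linear estimates, and Section \ref{s:gwp} proves Theorem \ref{T1}. Section \ref{s:quad} treats the quadratic forms, and Section \ref{s:en} the nonlinear energy estimates. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{s:as} and \ref{s:heat}.

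\section{Preliminaries}\label{s:pre}

\subsection{Basic notations}
All functions of space and time are real. We write $\|\cdot\|$ for the norm of $L^2(\R)$ or $L^2(\R^2)$. Implicit constants may depend on $g,\tau,\sigma$. The functions $1-|\Psi(z)|$ and $\Psi^{(j)}(z)$, $j\geq1$, are $O(e^{-m|z|})$. Put
\[
\omega(z)=e^{-m|z|/2},\qquad h=-g'(\Psi),\qquad A=\partial_z+h,\qquad L=A^*A=-\partial_z^2+W''(\Psi).
\]
Then $A\Psi'=0$, $h(\pm\infty)=\pm m$, and $h'=-g''(\Psi)\Psi'\ge0$.

Let $\Pi$ be the orthogonal projection of $L^2(\R_y)$ onto the space $E$ of functions with Fourier support in $[-1,1]$. On $E$, all $H^k$ and $W^{k,\infty}$ norms are bounded by the $L^2$ norm. We use this without comment. Fix an even $\chi\in C_c^\infty(-1,1)$ with $\int\chi\Psi'=1$, and set $\ell f(y)=\int\chi(z)f(z,y)\,dz$.

For smooth solutions of \eqref{eq} we have $q_t=v_{tx}-g'(v)v_t$ and
\begin{equation}\label{muq}
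\mu=-q_x-g'(v)q-p_y .
\end{equation}
This gives the local conservation law
\begin{equation}\label{law}
e_t=\partial_x(qv_t)+\partial_y(pv_t)+\tfrac12\D(\mu^2).
\end{equation}

\subsection{Linear estimates}
Let $S(t)$ be the Fourier multiplier $e^{it\Omega}$, with $\Omega=(\xi+\tau\eta)(m^2+\xi^2+\eta^2)$. Since $\tau^2<3$,
\begin{equation}\label{vel}
\Omega_\xi=m^2+3\xi^2+2\tau\xi\eta+\eta^2\ge m^2+c(\xi^2+\eta^2),\qquad c>0 .
\end{equation}

\begin{lem}\label{lin}
For $0<T\le1$ and $2\le r<\infty$,
\[
\sum_{j\le2}\|\nabla^jS(t)f\|_{L^\infty_xL^2_{y,T}}+\|S(t)f\|_{L^r_xL^\infty_{y,T}}\lesssim_r\|f\|_{H^1}.
\]
\end{lem}

\begin{proof}
The change of variable $\xi\mapsto\Omega$ and Plancherel's theorem in $(y,t)$ give $\|S(t)f(x,\cdot)\|_{L^2_{y,t}}^2=c\int|\hat f|^2/\Omega_\xi$. With \eqref{vel}, this bounds the first term.

In suitable linear frequency coordinates, the cubic part of $\Omega$ is $k_1^3+k_2^3$ (cf.\ \cite{GH}). Write the identity as a sum, over dyadic $N\ge1$, of at most two multipliers $P$ for each $N$, whose symbols are products of bump functions of $k_1/N$ and $k_2/N$. For $N>1$ we can arrange that one factor is supported in $|k_i|\sim N$.

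Let $\mathcal K$ be the kernel of $S(t)PP^*$, with $|t|\le1$. Van der Corput's lemma, with the second derivative in one variable and the third in the other, gives $|\mathcal K|\lesssim N^2\langle N^3t\rangle^{-5/6}$. If $|x|\ge CN^2|t|$, nonstationary phase gives $|\mathcal K|\lesssim N^2\langle Nx\rangle^{-2}$. Hence
\[
\sup_{y,\,|t|\le1}|\mathcal K|\lesssim N^2\langle Nx\rangle^{-5/6}\mathbf 1_{|x|\le CN^2}+N^2\langle Nx\rangle^{-2}.
\]
The right side has $L^1_x$ norm $O(N^{3/2})$. By $TT^*$, $\|S(t)Pf\|_{L^2_xL^\infty_{y,T}}\lesssim N^{3/4}\|f\|$. Together with Bernstein's bound $\|S(t)Pf\|_{L^\infty}\lesssim N\|f\|$, this yields $\|S(t)Pf\|_{L^r_xL^\infty_{y,T}}\lesssim N^{-1/(2r)}\|f\|_{H^1}$, which is summable.
\end{proof}

\section{Global well-posedness}\label{s:gwp}

Let $Z_T$ consist of the $u\in C([0,T],H^1)$ for which
\[
\|u\|_{Z_T}=\|u\|_{L^\infty_TH^1}+\sum_{j\le2}\|\nabla^ju\|_{L^\infty_xL^2_{y,T}}+\sum_{k=2}^n\|u\|_{L^{2k-2}_xL^\infty_{y,T}}<\infty .
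\]

\begin{proof}[Proof of Theorem \ref{T1}]
The equation for $u$ is
\[
u_t=\D(m^2-\Delta)u+\D F(u),\qquad F(u)=\sum_{k=1}^nb_k(x)u^k,
\]
where $b_1=W''(\Psi)-m^2\in H^\infty(\R)$ and the other $b_k$ are bounded with all their derivatives. Clearly $\|b_1u\|_{L^2_TH^2}\lesssim\|u\|_{Z_T}$.

Let $k\ge2$ and $\partial\in\{\partial_x,\partial_y\}$. Integrating by parts on almost every line parallel to an axis gives
\[
\int u^{2k-4}(\partial u)^4=-\frac3{2k-3}\int u^{2k-3}(\partial u)^2\partial^2u ,
\]
so $\|u^{k-2}(\partial u)^2\|\lesssim\|u^{k-1}\partial^2u\|$. By H\"older's inequality, $\|u^k\|_{L^2_TH^2}\lesssim\|u\|_{Z_T}^k$. By polarization, $F$ is a continuous polynomial map from $Z_T$ to $L^2_TH^2$, with bounds independent of $T\le1$.

Lemma \ref{lin} and Minkowski's inequality give
\[
\Big\|\int_0^tS(t-s)\D F\,ds\Big\|_{Z_T}\lesssim T^{1/2}\|F\|_{L^2_TH^2}.
\]
The contraction principle now gives existence, uniqueness and continuous dependence, on a time interval depending only on $\|u_0\|_{H^1}$. Suppose $u_0\in H^\infty$. A spatial translate of $u$ is the fixed point for the translated datum and coefficients, and these depend smoothly on the translation. Hence so does the fixed point, and $u\in C([0,T],H^\infty)$.

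For such solutions $\cE$ is conserved, by \eqref{law}. Expanding the square and using that $W$ has even degree $n+1$ and positive leading coefficient, we get
\[
\cE=\int\tfrac12|\nabla u|^2+W(\Psi+u)-W(\Psi)-W'(\Psi)u\ \ge\ \tfrac12\|\nabla u\|^2+c\int u^{n+1}-C\|u\|^2 .
\]
Also
\[
\frac d{dt}\|u\|^2=\sum_{k=1}^n\frac2{k+1}\int b_k'u^{k+1}\lesssim\cE+\|u\|^2 .
\]
Gronwall's lemma bounds $\|u\|_{H^1}$ on bounded time intervals. The theorem follows by approximation.
\end{proof}

\section{Quadratic estimates}\label{s:quad}

For $f=f(z,y)$ and $\gamma\in E$, put $\D_0=\partial_z+\tau\partial_y$, $\mu_0=Lf-f_{yy}+\gamma_{yy}\Psi'$, and
\[
\cP(f,\gamma)=\|Af\|^2+\|f_y-\gamma_y\Psi'\|^2,\qquad \cQ(f,\gamma)=\int_{\R^2}\tfrac12\mu_0^2-\mu_0\,\D_0Af .
\]
These are the quadratic parts of $2\cE$ and of the energy flux.

\begin{prop}\label{quad}
For $f\in H^1(\R^2)$ in \eqref{qa}, and $f\in H^2(\R^2)$ in \eqref{qb} and \eqref{qc},
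\begin{gather}
\|f\|_{H^1}^2+\|\gamma_y\|^2\lesssim\cP+\|\Pi\ell f\|^2,\label{qa}\\
\|\mu_0\|^2\lesssim\cQ,\qquad \|f\|_{H^2}^2+\|\gamma_{yy}\|^2\lesssim\cQ+\|\Pi\ell f\|^2 .\label{qb}
\end{gather}
For each $\sigma_1\in(0,m^2)$ there are $c,C>0$ such that
\begin{equation}\label{qc}
\cQ-\tfrac{\sigma_1}2\cP\ge c\|f\|_{H^2}^2-C\big(\|\omega f\|^2+\|\gamma_y\|^2\big).
\end{equation}
\end{prop}

The main point is the following identity.

\begin{lem}\label{soslem}
Let $F=f-\gamma\Psi'$, $\mathsf q=AF=Af$ and $\mathsf s=h\mathsf q+F_{yy}$. Then
\begin{equation}\label{sos}
\cQ=\int\tfrac32\big(\mathsf q_z+\tfrac\tau3\mathsf q_y\big)^2+\tfrac12(\mathsf s+\tau\mathsf q_y)^2+\tfrac23(3-\tau^2)\,\mathsf q_y^2+h'\mathsf q^2 .
\end{equation}
Moreover, $\|\mathsf q\|_{H^1}^2+\|F_{yy}\|^2\lesssim\cQ$.
\end{lem}

\begin{proof}
By density we may assume that $F$ is a Schwartz function. We have $\mu_0=LF-F_{yy}=-\mathsf q_z+h\mathsf q-F_{yy}$, so
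\[
\tfrac12\mu_0^2-\mu_0\mathsf q_z=\tfrac32\mathsf q_z^2-2\mathsf q_z(h\mathsf q-F_{yy})+\tfrac12(h\mathsf q-F_{yy})^2 .
\]
Now $-2\int h\mathsf q\mathsf q_z=\int h'\mathsf q^2$. Since $F_z=\mathsf q-hF$, we also have
\begin{equation}\label{cross}
\int\mathsf q_zF_{yy}=-\int\mathsf q_{yy}F_z=\int\mathsf q_y^2+\int h\mathsf qF_{yy}.
\end{equation}
Finally, $\int h\mathsf q\mathsf q_y=0$ gives $-\tau\int\mu_0\mathsf q_y=\tau\int\mathsf q_y(\mathsf q_z+\mathsf s)$. Adding these,
\[
\cQ=\int\tfrac32\mathsf q_z^2+2\mathsf q_y^2+\tfrac12\mathsf s^2+\tau\mathsf q_y(\mathsf q_z+\mathsf s)+h'\mathsf q^2,
\]
which is \eqref{sos}.

As $h'\ge0$ and $\tau^2<3$, it follows that $\|\nabla\mathsf q\|^2+\|\mathsf s\|^2\lesssim\cQ$. Expanding $\|\mathsf s\|^2$ and using \eqref{cross}, we find
\[
\|h\mathsf q\|^2+\|F_{yy}\|^2\le\|\mathsf s\|^2+2\|\mathsf q_y\|^2+2\|\mathsf q_z\|\|F_{yy}\| .
\]
Thus $\|h\mathsf q\|^2+\|F_{yy}\|^2\lesssim\cQ$. Since $|h|\to m$ at infinity, $\|\mathsf q\|\lesssim\|h\mathsf q\|+\|\mathsf q_z\|$, and the proof is complete.
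\end{proof}

\begin{proof}[Proof of Proposition \ref{quad}]
On $L^2(\R)$, the operator $L\ge0$ has kernel $\R\Psi'$ and essential spectrum $[m^2,\infty)$. Hence $A$ is coercive in $H^1(\R)$ on the orthogonal complement of $\Psi'$. Write $f=f^\perp+b\Psi'$ with $b=\ell f$. Applying this coercivity for each $y$, and then using $f^\perp_z=\mathsf q-hf^\perp$, we obtain
\[
\|f^\perp\|+\|f^\perp_z\|\lesssim\|\mathsf q\|,\qquad \|f^\perp_{zz}\|\lesssim\|\mathsf q\|+\|\mathsf q_z\| .
\]
We have $F=f^\perp+(b-\gamma)\Psi'$ and $\ell F=b-\gamma$. So, for $j=1,2$,
\[
\|\partial_y^j(b-\gamma)\|+\|\partial_y^jf^\perp\|\lesssim\|\partial_y^jF\| .
\]
Since $(1-\Pi)b=(1-\Pi)(b-\gamma)$, we also get $\|b\|_{H^j}+\|\partial_y^j\gamma\|\lesssim\|\partial_y^jF\|+\|\Pi b\|$. With $j=1$ this proves \eqref{qa}. With $j=2$ and Lemma \ref{soslem} it proves \eqref{qb}.

For \eqref{qc}, put $B_0=\|\omega f\|+\|\gamma_y\|$ and $\Lambda=m^2-\Delta$. Then $\|\mu_0-\Lambda f\|\lesssim B_0$. The operator $\D_0\Lambda$ is skew-adjoint, so
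\[
\Big|\int\Lambda f\,\D_0(hf)\Big|=\frac12\Big|\int f\,[\D_0\Lambda,h]f\Big|\lesssim\|\omega f\|\|f\|_{H^2}.
\]
Therefore, up to an error $O(B_0\|f\|_{H^2}+B_0^2)$, the left side of \eqref{qc} equals
\[
\int\tfrac12(\Lambda f)^2-\Lambda f\,\D_0f_z-\tfrac{\sigma_1}2f\Lambda f=\frac12\int(m^2+\xi^2+\eta^2)(\Omega_\xi-\sigma_1)|\hat f|^2 .
\]
We conclude by \eqref{vel} and Young's inequality.
\end{proof}

\section{Energy estimates}\label{s:en}

\subsection{Modulation}
Let $v=\Psi+u$ be as in Theorem \ref{T2}. Define $\gamma\in C^1([0,\infty),E)$ by
\begin{equation}\label{ode}
\gamma_t=-\Pi\int\chi(x-\gamma(t,y))\,v(t,x,y)\,dx,\qquad \gamma(0)=\Pi\gamma_0 .
\end{equation}
At $\gamma=0$ the right side is $-\Pi\ell u\in E$. It is globally Lipschitz in $\gamma\in E$, with constant $O(1+\|u(t)\|_{H^1})$, because $H^1\subset L^\infty_yL^2_x$. So $\gamma$ exists for all times and depends continuously on $u$. Set
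\[
z=x-\gamma,\qquad \lambda=\gamma_y,\qquad \kappa=\gamma_{yy},\qquad \theta=(1+\lambda^2)^{-1/2},\qquad K=\Psi(\theta z),
\]
and write
\[
v(t,z+\gamma,y)=V(t,z,y)=K+w .
\]
Then $w\in C([0,\infty),H^1)$. Since $\|(1-\Pi)\gamma_0\|_{H^1}\lesssim\eps$, we have $\|w(0)\|_{H^1}+\|\lambda(0)\|\lesssim\eps$.

From now on we work in the variables $(t,z,y)$, while $\mu,q,p,e$ and $\D$ keep their meaning. Thus $\D=\D_0-\tau\lambda\partial_z$, which is skew-adjoint. As $K$ is odd in $z$, equations \eqref{eq} and \eqref{ode} read
\begin{equation}\label{weq}
K_t+w_t-\gamma_t(K_z+w_z)=\D\mu,\qquad \gamma_t=-\Pi\ell w .
\end{equation}

Let $0<a\le\min(1,m/8)$. For $R\in\R$ put
\[
\phi_R(z)=\frac1{1+e^{-a(z-R)}},\qquad \rho_R=\phi_R'=a\phi_R(1-\phi_R).
\]
Each weight $\varpi\in\{1,\phi_R,\rho_R\}$ satisfies $|\varpi'|\le a\varpi$ and $|\varpi''|\le a^2\varpi$. Hence $\zeta=\zeta_\varpi:=(\varpi/\varpi(0))^{1/2}$ satisfies
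\begin{equation}\label{zeta}
|\zeta'|+|\zeta''|\lesssim a\zeta,\qquad e^{-a|z|/2}\le\zeta\le e^{a|z|/2},\qquad |\zeta-1|\le a|z|e^{a|z|/2}.
\end{equation}
In particular, $\|\zeta w\|_{H^k}\sim\sum_{j\le k}\|\zeta\nabla^jw\|$ for $k\le2$. Define
\[
\cN_\varpi=\|\zeta_\varpi w\|_{H^1}^2+\|\lambda\|^2,\qquad \cD_\varpi=\|\zeta_\varpi w\|_{H^2}^2+\|\kappa\|^2 .
\]
Note that $\cD_\varpi$ does not contain the slope $\lambda$. The goal of this section is the following.

\begin{prop}\label{main}
Fix $\sigma_1\in(0,m^2)$. There are $a,\eps_0>0$ such that the following statements hold for $\eps\le\eps_0$.
\begin{enumerate}
\item $\cN_1(t)\lesssim\eps^2$ for all $t\geq0$, and $t\mapsto\gamma_t(t)\in L^2$ is Lipschitz.
\item For $R\ge0$ and $0\le s\le t$, with a constant independent of $R$,
\begin{equation}\label{mono}
\cN_{\phi_R}(t)+\int_s^t\cD_{\rho_R}\,dt'\lesssim\cN_{\phi_R}(s).
\end{equation}
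\item For $R_1\in\R$, $R(t)=R_1-\sigma_1t$ and $T>0$,
\begin{align}
\int\phi_{R(T)}e(T)\le{}&\int\phi_{R_1}e(0)+C\eps^2\big(e^{-a|R_1|}+e^{-a|R(T)|}\big)\notag\\
&+C\int_0^Te^{-a|R(t)|}\big(\|\lambda\|^2+\|\zeta_{\rho_0}w\|^2\big)\,dt .\label{moving}
\end{align}
\end{enumerate}
\end{prop}

In the next three lemmas we assume that $u$ is an $H^\infty$ solution and that
\begin{equation}\label{boot}
\|w\|_{H^1}+\|\lambda\|\le\delta
\end{equation}
on the time interval considered, with $a$ and $\delta$ small. The implicit constants in these lemmas do not depend on $a,\delta,R$.

\subsection{Expansion around the tilted kink}
We have $q=q_0+q_1$ and $p=p_0+p_1$, where
\begin{align*}
q_0&=(\theta-1)\Psi'(\theta z),& q_1&=w_z-g(K+w)+g(K),\\
p_0&=-\lambda\theta\Psi'(\theta z),& p_1&=K_y+w_y-\lambda w_z .
\end{align*}
Put $r_j=q_j-\lambda p_j$ for $j=0,1$. Also,
\[
\mu=-(1+\lambda^2)V_{zz}-V_{yy}+2\lambda V_{zy}+\kappa V_z+W'(V).
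\]
The profile $K$ solves $(1+\lambda^2)K_{zz}=W'(K)$ exactly, and
\begin{equation}\label{K}
\begin{gathered}
|K-\Psi|+|K_z-\Psi'|\lesssim\lambda^2\omega,\qquad |K_y|+|K_{zy}|\lesssim|\lambda\kappa|\,\omega,\\
|K_{yy}|\lesssim(\kappa^2+|\lambda\kappa_y|)\,\omega,\qquad |K_t|\lesssim|\lambda\lambda_t|\,\omega .
\end{gathered}
\end{equation}
Taylor's formula therefore gives $\mu=Lw-w_{yy}+\kappa\Psi'+\mathcal R$, with
\begin{equation}\label{rem}
|\mathcal R|\lesssim(|\lambda|+|\kappa|)\Big(\omega\,(|\kappa|+|\kappa_y|)+\sum_{j\le2}|\nabla^jw|\Big)+w^2+|w|^n .
\end{equation}

\begin{lem}\label{exp}
Let $\varpi\in\{1,\phi_R,\rho_R\}$ and $f=\zeta_\varpi w$. Let $\cP$ and $\mu_0$ be evaluated at $(f,\gamma)$. Then
\begin{gather}
\|\gamma_t\|\lesssim\|f\|,\qquad \|\gamma_t+\Pi\ell f\|\lesssim a\|f\|,\qquad \|\zeta q_1\|+\|\zeta p_1\|\lesssim\cD_\varpi^{1/2},\label{e0}\\
\int\zeta^2e=\tfrac12\cP+O(a+\delta)\cN_\varpi,\qquad \cN_\varpi\sim\int\zeta^2e+\|\gamma_t\|^2,\label{e1}\\
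\|\zeta\mu-\mu_0\|+\|\zeta r_1-Af\|_{H^1}\lesssim(a+\delta)\cD_\varpi^{1/2}.\label{e2}
\end{gather}
\end{lem}

\begin{proof}
The first two bounds follow from \eqref{weq} and \eqref{zeta}. By H\"older's and Sobolev's inequalities, for $k\ge1$,
\begin{equation}\label{prod}
\|\zeta|w|^{k+1}\|\lesssim_k\delta^k\|f\|_{H^1},\qquad \|\zeta|w|^k\nabla w\|\lesssim_k\delta^k\|f\|_{H^2}.
\end{equation}
We have
\[
q_1=Aw-\big(g'(K)-g'(\Psi)\big)w-\sum_{k\ge2}\frac{g^{(k)}(K)}{k!}w^k .
\]
Moreover $q_0=O(\lambda^2\omega)$ and $p_0=-\lambda\Psi'+O(|\lambda|^3\omega)$. By \eqref{zeta}, commuting $\zeta$ with derivatives, or replacing $\zeta\Psi'$ by $\Psi'$, produces errors with a factor $a$. So \eqref{K} and \eqref{prod} give the last bound in \eqref{e0}, as well as
\[
\|\zeta q-Af\|+\|\zeta p-(f_y-\lambda\Psi')\|\lesssim(a+\delta)\cN_\varpi^{1/2}.
\]
This proves the first part of \eqref{e1}. The second part then follows from \eqref{qa} and \eqref{e0}.

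The bound for $\mu$ follows in the same way from \eqref{rem}. For $r_1$, the formula for $q_1$ and \eqref{prod} give $\|\zeta(q_1-Aw)\|_{H^1}\lesssim\delta\|f\|_{H^2}$, while \eqref{K} gives $\|\zeta\lambda p_1\|_{H^1}\lesssim\delta\cD_\varpi^{1/2}$.
\end{proof}

\begin{lem}\label{speed}
We have $\|\gamma_{tt}\|\lesssim\|\gamma_t\|+\cE^{1/2}$ and
\[
\frac d{dt}\|\gamma_t\|^2+\|\gamma_t\|^2\lesssim\min\big(\cE,\|\mu\|^2_{L^2(|z|\le1)}\big).
\]
\end{lem}

\begin{proof}
By \eqref{weq}, $\gamma_{tt}=-\Pi\ell V_t=-\Pi(\gamma_t\,\ell V_z)-\Pi\ell\D\mu$. Uniformly in $y$,
\[
\ell V_z=\ell K_z-\int\chi'w\,dz=1+O(\delta).
\]
It therefore suffices to bound $\|\Pi\ell\D\mu\|^2$ by a multiple of the stated minimum.

Let $\beta\in E$ with $\|\beta\|=1$, and put $Z=\D(\chi\beta)$. This function is supported in $|z|\le1$ and has norm $O(1)$ in $H^1\cap L^\infty$. By \eqref{muq},
\[
-\int\beta\,\ell\D\mu\,dy=\int\mu Z=\int q\big(Z_z-g'(V)Z\big)+p\big(Z_y-\lambda Z_z\big).
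\]
The middle expression is $O(\|\mu\|_{L^2(|z|\le1)})$. The last one is $O(\cE^{1/2})$, since $\|g'(V)Z\|\lesssim1$.
\end{proof}

\subsection{The corrected energy}
A direct computation gives
\begin{equation}\label{alg}
r_0=(\theta^{-1}-1)\Psi'(\theta z),\qquad e_0:=\tfrac12(q_0^2+p_0^2)=(1-\theta)\Psi'(\theta z)^2=K_zr_0 .
\end{equation}
Define
\[
B=\int_1^\theta(s^{-1}-1)\,z\,\Psi'(sz)^2\,ds,\qquad P=B+r_0w .
\]
Then $B_t=r_0K_t$ and $|P|\lesssim\omega(\lambda^4+\lambda^2|w|)$. Consequently
\begin{equation}\label{Pb}
\int\zeta_{\rho_R}^2|P|\lesssim\delta\min(\cN_{\rho_R},\cN_1).
\end{equation}

\begin{lem}\label{flux}
Let $R=R_1-\sigma't$ with $0\le\sigma'\le m^2$. Put $\phi=\phi_R$, $\rho=\rho_R$, $f=\zeta_\rho w$, and
\[
J=\int\phi e+\int\rho P .
\]
Then
\[
\frac1{\rho(0)}\frac{dJ}{dt}=-\cQ(f,\gamma)+\frac{\sigma'}2\cP(f,\gamma)+O(a+\delta)\big(\cD_\rho+\sigma'\|\lambda\|^2\big).
\]
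\end{lem}

\begin{proof}
In the original variables, multiply \eqref{law} by $\phi_R(x-\gamma)$ and integrate. This gives
\[
\frac d{dt}\int\phi e=-\int\rho\Big[\tfrac12(1-\tau\lambda)\mu^2+(r_0+r_1)\D\mu+(\gamma_t-\sigma')e\Big].
\]
The terms $r_0\D\mu$ and $\gamma_te_0$ are only linear in the quantities controlled by $\cD_\rho$. However, \eqref{weq} and \eqref{alg} give
\begin{equation}\label{cancel}
r_0\D\mu+\gamma_te_0=r_0(K_t+w_t-\gamma_tw_z)=P_t-w\,\partial_tr_0-\gamma_tr_0w_z .
\end{equation}
Since $\frac d{dt}\int\rho P=\int\rho P_t+\sigma'\int\rho'P$, we obtain
\begin{align*}
\frac{dJ}{dt}={}&-\int\rho\Big[\tfrac12(1-\tau\lambda)\mu^2+r_1\D\mu\Big]+\sigma'\int(\rho e+\rho'P)\\
&-\int\rho\big[\gamma_t(e-e_0)-w\,\partial_tr_0-\gamma_tr_0w_z\big].
\end{align*}
We divide by $\rho(0)$, so that $\rho$ becomes $\zeta^2$, and treat the three integrals in turn.

In the first, we integrate by parts:
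\[
\int\zeta^2r_1\D\mu=-\int\zeta\mu\,\big[\D(\zeta r_1)+(1-\tau\lambda)\zeta'r_1\big].
\]
By \eqref{e2} and \eqref{zeta}, the bracket differs from $\D_0Af$ by $O(a+\delta)\cD_\rho^{1/2}$ in $L^2$. The same holds for $\zeta\mu$ and $\mu_0$. So the first integral contributes $-\cQ+O(a+\delta)\cD_\rho$.

By \eqref{e1} and \eqref{Pb}, the second contributes $\frac{\sigma'}2\cP+O(a+\delta)\sigma'\cN_\rho$. Here $\cN_\rho\le\cD_\rho+\|\lambda\|^2$.

For the third, note that $e-e_0=q_0q_1+p_0p_1+\frac12(q_1^2+p_1^2)$, and that
\[
|q_0|+|p_0|+|r_0|\lesssim\delta\omega,\qquad |\partial_tr_0|\lesssim\delta|\gamma_{ty}|\,\omega,\qquad \|\gamma_t\|_{L^\infty}\lesssim\delta .
\]
By \eqref{e0}, its contribution is $O(\delta\cD_\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Assume first that $u_0\in H^\infty$. We choose $a$ and $\delta$ small enough for the preceding lemmas and for the absorptions below, and then take $\eps_0\ll\delta$.

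\textbf{Step 1: orbital stability.} By \eqref{e1} with $\varpi=1$ at $t=0$, we have $\cE+\|\gamma_t(0)\|^2\lesssim\eps^2$. As long as \eqref{boot} holds, Lemma \ref{speed} gives $\|\gamma_t\|+\|\gamma_{tt}\|\lesssim\eps$. Then \eqref{e1} and the conservation of $\cE$ give $\cN_1\lesssim\eps^2$. By continuity, \eqref{boot} holds for all $t\ge0$, and (1) follows.

\textbf{Step 2: fixed weights.} Take $\sigma'=0$ and $R\ge0$. Put
\[
\mathcal L=J/\rho(0)+c_1\|\gamma_t\|^2,
\]
with $c_1>0$ small and independent of $a,\delta,R$. By \eqref{e2} and \eqref{qb},
\[
\|\mu\|^2_{L^2(|z|\le1)}\lesssim\cQ+(a+\delta)\cD_\rho .
\]
Lemmas \ref{speed} and \ref{flux} therefore yield
\[
\frac{d\mathcal L}{dt}\le-\tfrac12\cQ-c_1\|\gamma_t\|^2+C(a+\delta)\cD_\rho\le-c\,\cD_\rho .
\]
In the last inequality we used $\cD_\rho\lesssim\cQ+\|\gamma_t\|^2$, which follows from \eqref{qb} and \eqref{e0}.

Since $R\ge0$, we have $1/a\le\phi(0)/\rho(0)\le2/a$ and $\zeta_\rho^2\le2\zeta_\phi^2$. Hence \eqref{e1} and \eqref{Pb} give $\cN_\phi\lesssim\mathcal L\lesssim a^{-1}\cN_\phi$. Integrating in time proves \eqref{mono}.

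\textbf{Step 3: moving weights.} Take $\sigma'=\sigma_1$. By \eqref{qc} and Lemma \ref{flux}, for $a+\delta$ small depending on $\sigma_1$,
\[
\frac{dJ}{dt}\le C\rho(0)\big(\|\omega f\|^2+\|\lambda\|^2\big).
\]
We have $\rho(0)\le e^{-a|R|}$ and $\omega\zeta_\rho\le\zeta_{\rho_0}$. Integrating, and using \eqref{Pb} at both endpoints, we obtain \eqref{moving}.

\textbf{Step 4: general data.} Approximate $u_0$ in $H^1$ by $H^\infty$ data, keeping $\gamma(0)$ fixed. By Theorem \ref{T1} and \eqref{ode}, the corresponding triples $(w,\gamma,\gamma_t)$ converge in $C([0,T],H^1\times E\times E)$ for every $T$. The integral of $\cD_{\rho_R}$ is lower semicontinuous under this convergence, and all the other terms converge.
\end{proof}

From now on $a$ is fixed, and constants may depend on it. The same approximation shows that \eqref{e1} holds for $H^1$ solutions.

\section{Asymptotic stability}\label{s:as}

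\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\sigma<\sigma_2<\sigma_1<m^2$ and apply Proposition \ref{main}. Write $\cD_0=\cD_{\rho_0}$. By \eqref{mono} with $R=0$ and by \eqref{weq},
\begin{equation}\label{diss}
\int_0^\infty\big(\|\gamma_t\|^2+\|\kappa\|^2\big)\,dt\lesssim\int_0^\infty\cD_0\,dt\lesssim\eps^2 .
\end{equation}
By \eqref{K}, $\|K-\Psi\|_{H^1}\lesssim\|\lambda\|^2$. Since $\lambda$ is bounded, the $H^1$ norms in the variables $(x,y)$ and $(z,y)$ are equivalent. This proves \eqref{orb}.

\textbf{Step 1: the front flattens.} The function $\|\gamma_t(t)\|$ is Lipschitz and square integrable, so it tends to $0$. Put $F=\gamma_t-\gamma_{yy}\in L^2_{t,y}$. For $t>s$, Duhamel's formula and the Cauchy-Schwarz inequality in time, at each frequency, give
\[
\|\lambda(t)\|\le\|e^{(t-s)\partial_y^2}\lambda(s)\|+\|F\|_{L^2((s,\infty)\times\R)} .
\]
Letting $t\to\infty$ and then $s\to\infty$, we get $\|\lambda(t)\|\to0$. Finally, $\|\gamma(t)\|\le\|\gamma_0\|+C\eps t^{1/2}$ and $\|\gamma\|_{L^\infty}^2\lesssim\|\gamma\|\|\lambda\|$. This proves \eqref{as2}.

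\textbf{Step 2: the radiation leaves.} Apply \eqref{moving} with $R_1=(\sigma_1-\sigma_2)T$, so that $R(T)=-\sigma_2T$, and let $T\to\infty$. The first term on the right tends to $0$ by dominated convergence, and the second clearly tends to $0$. Splitting the time integral at $t_T=R_1/(2\sigma_1)$, we bound it by a multiple of
\[
\eps^2e^{-aR_1/2}+\sup_{t\ge t_T}\|\lambda(t)\|^2+\int_{t_T}^\infty\cD_0\,dt .
\]
This tends to $0$, by Step 1 and \eqref{diss}. Hence $\int\phi_{-\sigma_2T}\,e(T)\to0$.

On $\{z\ge-\sigma_2T\}$, which contains $z=0$, we have $\frac12\le\phi_{-\sigma_2T}\le1$. So \eqref{e1} and $\|\gamma_t(T)\|\to0$ give
\[
\|w(T)\|_{H^1(\{z>-\sigma_2T\})}\to0 .
\]
By \eqref{as2}, this region contains $\{x>-\sigma T\}$ for large $T$. Since $\|K-\Psi\|_{H^1}\to0$, \eqref{as1} follows.
\end{proof}

\section{Diffusion of the front}\label{s:heat}

\begin{proof}[Proof of Theorem \ref{T3}]
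Here $\gamma(0)=0$ and $w(0)=w_0$. Let $\cN_*$ and $\cD_*$ be defined with the weight $\zeta_*=e^{az/2}$. For $R\ge0$, both $\zeta_{\phi_R}$ and $\zeta_{\rho_R}$ are at most $2\zeta_*$, and they converge pointwise to $\zeta_*$ as $R\to\infty$. So \eqref{mono} and Fatou's lemma give
\begin{equation}\label{star}
\cN_*(t)+\int_s^t\cD_*\,dt'\lesssim\cN_*(s)\lesssim\eps_*^2,\qquad 0\le s\le t .
\end{equation}
In particular, the expansion of $\mu$ with remainder \eqref{rem} holds for almost every $t$, and $\|\zeta_*\mu\|^2\lesssim\cD_*$. Also $\cD_0\lesssim\cD_*$.

\textbf{Step 1: a heat equation.} Put
\[
\psi=1+\Psi,\qquad I(t,y)=\int\psi w\,dz,\qquad \Gamma=\gamma-\tfrac12I .
\]
Since $\psi/\zeta_*$ decays exponentially at both ends, $\|I\|_{H^1}\lesssim\|\zeta_*w\|_{H^1}$, and we may integrate \eqref{weq} against $\psi$. By parity, $\int\psi K_z\,dz=2$. Hence, in the sense of distributions,
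\[
I_t=2\gamma_t-\gamma_t\int\Psi'w-\int\psi K_t-(1-\tau\lambda)\int\Psi'\mu+\tau\partial_y\int\psi\mu ,
\]
where all the integrals are in $z$. As $L\Psi'=0$ and $\int\Psi'^2=2\nu$, we have
\[
\int\Psi'\mu=2\nu\kappa-\partial_y\int\Psi'w_y+\int\Psi'\mathcal R .
\]
Substituting $\kappa=\Gamma_{yy}+\frac12I_{yy}$, we arrive at
\begin{equation}\label{heat}
\Gamma_t=\nu\Gamma_{yy}+\partial_yF_1+F_2,
\end{equation}
where
\begin{align*}
2F_1&=\nu I_y-\int\Psi'w_y-\tau\int\psi\mu,\\
2F_2&=\gamma_t\int\Psi'w+\int\psi K_t+\int\Psi'\mathcal R-\tau\lambda\int\Psi'\mu .
\end{align*}
By \eqref{K}, \eqref{rem}, \eqref{prod} and $\|\gamma_t\|^2\lesssim\cD_0$,
\begin{equation}\label{FF}
\|F_1\|\lesssim\cD_*^{1/2},\qquad \|F_2\|_{L^1_y}\lesssim\cD_0+\|\lambda\|\,\cD_0^{1/2}.
\end{equation}

\textbf{Step 2: decay.} Let $\Lambda_T=\|\lambda\|_{L^2((0,T)\times\R)}<\infty$. By \eqref{diss} and \eqref{FF}, $\|F_2\|_{L^1((0,T)\times\R)}\lesssim\eps^2+\eps\Lambda_T$. We have $\gamma=\Pi\Gamma+\frac12\Pi I$ and $\|\Pi F_2\|\lesssim\|F_2\|_{L^1}$. The energy estimate for the projection of \eqref{heat} onto $E$, together with \eqref{star}, thus gives
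\[
\Lambda_T\lesssim\eps_*+\eps^2+\eps\Lambda_T .
\]
For small $\eps_0$ we conclude that
\begin{equation}\label{L1}
\Lambda_\infty\lesssim\eps_*+\eps^2,\qquad \|F_2\|_{L^1_{t,y}}\lesssim\eps(\eps+\eps_*).
\end{equation}
Therefore $\cN_*\le\cD_*+\|\lambda\|^2$ is integrable in time. By \eqref{star}, $t\,\cN_*(t)\lesssim\int_{t/2}^t\cN_*\to0$. Using \eqref{star} again,
\begin{equation}\label{rate}
\cN_*(t)+\int_t^\infty\cD_*\,dt'=o(t^{-1}).
\end{equation}

\textbf{Step 3: the profile.} Note that $\Gamma(0)=-\frac12\int\psi w_0\,dx\in L^1(\R)$. Define
\[
M=\int_\R\Gamma(0)\,dy+\int_0^\infty\!\!\int_\R F_2\,dy\,dt .
\]
By \eqref{L1}, $M$ has the stated expansion. With $\mathcal T(t)=e^{\nu t\partial_y^2}\Pi$, we have
\[
\Pi\Gamma(t)=\mathcal T(t)\Gamma(0)+\int_0^t\mathcal T(t-s)\big(\partial_yF_1+F_2\big)(s)\,ds .
\]
The Fourier transform shows that
\[
\|\mathcal T(t)F\|_{L^\infty}\lesssim\langle t\rangle^{-1/2}\|F\|_{L^1},\qquad \|\mathcal T(t)\partial_yF\|_{L^\infty}\lesssim\langle t\rangle^{-3/4}\|F\| .
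\]
It also shows that, for fixed $s\geq0$ and $F\in L^1$,
\[
t^{1/2}\Big\|\mathcal T(t-s)F-\Big(\int F\Big)G_t\Big\|_{L^\infty}\to0\qquad\text{as }t\to\infty .
\]
By dominated convergence, the initial datum and the integral of $F_2$ over $(0,t/2)$ together contribute $MG_t+o(t^{-1/2})$ in $L^\infty$.

By \eqref{FF}, \eqref{L1} and the Cauchy-Schwarz inequality, the integrals of both source terms over $(t/2,t)$ are bounded by a multiple of
\[
\int_{t/2}^t\cD_*\,ds+(1+\Lambda_\infty)\Big(\int_{t/2}^t\cD_*\,ds\Big)^{1/2}=o(t^{-1/2}).
\]
Finally, \eqref{rate} on dyadic intervals gives $\int_0^{t/2}\cD_*^{1/2}\,ds=O(\log t)$. So the integral of $\partial_yF_1$ over $(0,t/2)$ contributes $O(t^{-3/4}\log t)$.

Since $\|\gamma-\Pi\Gamma\|_{L^\infty}\lesssim\cN_*^{1/2}=o(t^{-1/2})$, we have proved that
\[
\|\gamma(t)-MG_t\|_{L^\infty}=o(t^{-1/2}).
\]
In particular $\gamma$ is bounded, so the weights $e^{ax/2}$ and $e^{az/2}$ are comparable. The remaining estimate follows from \eqref{rate} and $\|\zeta_*(K-\Psi)\|_{H^1}\lesssim\|\lambda\|^2$.
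\end{proof}

\end{document}
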